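# A one-lemma proof of Mimica's heat kernel estimates, with the exact Gaussian exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mimica proved two-sided heat kernel estimates for subordinate Brownian motions whose scaling order may equal 2. We give a short, self-contained proof. All the off-diagonal bounds follow from one estimate for a truncated second moment of the subordinator, obtained by differentiating its Laplace transform once. The proof also strengthens the theorem: the two constants in Mimica's Gaussian exponents can both be taken equal to $1/4$, and the off-diagonal upper bound needs no scaling hypothesis.

## 1. Introduction

### 1.1 Mimica's theorem

Let $(S_t)$ be a subordinator with drift $b\ge0$ and Lévy measure $\mu$, so that

$$
\mathbb E e^{-vS_t}=e^{-t\phi(v)},\qquad \phi(v)=bv+\int_{(0,\infty)}(1-e^{-vy})\,\mu(dy).
$$

Put $H(v)=\phi(v)-v\phi'(v)$. For $f:(0,\infty)\to(0,\infty)$, consider the following scaling conditions, in which $\gamma,\delta,C_L,C_U>0$ and $\lambda_L,\lambda_U\ge0$ are constants.

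- **(L)** $f(vw)\ge C_Lw^\gamma f(v)$ for all $v>\lambda_L$ and $w\ge1$.
- **(U)** $f(vw)\le C_Uw^\delta f(v)$ for all $v>\lambda_U$ and $w\ge1$.

We use the convention $1/0=\infty$. We write $A\asymp B$ if $A/B$ lies between two positive constants.

Throughout, $\phi$ is unbounded. This is automatic if $\phi$ or $H$ satisfies (L), since $H\le\phi$. Then $\phi$ is an increasing bijection of $[0,\infty)$, and $S_t>0$ almost surely for $t>0$. The subordinate Brownian motion in $\mathbb R^d$, $d\ge1$, has transition density

$$
p(t,x)=\mathbb E\Big[(4\pi S_t)^{-d/2}e^{-|x|^2/(4S_t)}\Big]. \tag{1}
$$

For $t>0$ we always write

$$
\lambda=\phi^{-1}(1/t).
$$

Thus $t\phi(|x|^{-2})\le1$ is the same as $\lambda|x|^2\ge1$.

**Theorem M** (Mimica [M, Theorem 1.2]). *Suppose $b=0$.*

(i) *If $\phi$ satisfies (L), there is $\kappa\in(0,1)$ such that $p(t,x)\asymp\lambda^{d/2}$ whenever $t<\kappa/\phi(\lambda_L)$ and $t\phi(|x|^{-2})\ge1$.*

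(ii) *If $H$ satisfies (L) and (U) with $\delta<2$, there are $\kappa,\eta,\theta\in(0,1)$, $C\ge1$ and $a_L,a_U>0$ such that*

$$
C^{-1}\Big(\frac{tH(|x|^{-2})}{|x|^d}\vee\lambda^{d/2}e^{-a_L\lambda|x|^2}\Big)\le p(t,x)\le C\Big(\frac{tH(|x|^{-2})}{|x|^d}\vee\lambda^{d/2}e^{-a_U\lambda|x|^2}\Big)
$$

*whenever $t<\kappa/\phi(\lambda_L)$, $|x|<\theta\lambda_L^{-1/2}\wedge\eta\lambda_U^{-1/2}$ and $t\phi(|x|^{-2})\le1$.*

### 1.2 Previous proofs and results

The function $H$ comes from the work of Jain and Pruitt [JP]. When the scaling indices of $\phi$ lie strictly between 0 and 1, one has $H\asymp\phi$, and the Gaussian term can be dropped. That case is covered by Bogdan, Grzywny and Ryznar [BGR]. Grzywny and Trojan [GT] treat it by elementary Laplace transform arguments, starting from $\mathbb E[1\wedge uS_t]\le Ct\phi(u)$. This bound does not detect $H$ or the Gaussian term.

Mimica's proof of the full theorem passes through thirteen lemmas and propositions. The upper bounds use Fourier inversion, Dynkin's formula for a compensated subordinator, chi-square tail estimates, and a passage to dimension $d+2$. The lower bounds use a compound Poisson decomposition, a Tauberian estimate for the tail of $\mu$, and a separate argument for the Gaussian term.

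Later work has extended the theorem in several directions.

- Kim and Mimica [KM] enlarge its range, and Bae and Kim [BK] allow a drift. Both build on the results of [M].
- Bae, Kang, Kim and Lee [BKKL] prove estimates of this type for symmetric jump processes by Dirichlet form methods. Their two-sided bounds with an exponential term assume a lower scaling order greater than 1.
- Cho and Kim [CK] estimate the tails of more general subordinators, and Cho, Kim, Song and Vondraček [CKSV] apply such estimates to general subordinate Markov processes. This route splits the Lévy measure into three parts and uses the lower tail estimates of [JP].

In the heat kernel estimates of these papers, the upper and lower bounds have separate constants in the exponent.

### 1.3 What is new

Define the Gaussian term and the jump term by

$$
G(t,x)=\Big(\frac{\lambda}{4\pi}\Big)^{d/2}e^{-\lambda|x|^2/4},\qquad J(t,x)=\frac{tH(|x|^{-2})}{|x|^d}.
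$$

So $G$ is the Gaussian heat kernel at time $1/\lambda$.

**Theorem 1.** *Let the drift $b\ge0$ be arbitrary.*

(a) *With no scaling hypothesis, and with $C_d$ depending only on $d$,*

$$
\Big|\sqrt{p(t,x)}-\sqrt{G(t,x)}\Big|\le C_d\sqrt{J(t,x)}\qquad\text{whenever }\lambda|x|^2\ge1.
$$

(b) *If $H$ satisfies (L) and (U) with $\delta<2$, there is $\theta\in(0,1)$ such that*

$$
p(t,x)\asymp G(t,x)+J(t,x)\qquad\text{whenever }\lambda|x|^2\ge1\text{ and }|x|<\theta(\lambda_L\vee\lambda_U)^{-1/2}.
$$

(c) *If $\phi$ satisfies (L), then*

$$
p(t,x)\asymp\lambda^{d/2}\qquad\text{whenever }\lambda|x|^2\le1\text{ and }t<1/\phi(\lambda_L).
$$

*The constants in (b) depend only on $d,\gamma,\delta,C_L,C_U$, and those in (c) only on $d,\gamma,C_L$.*

Since $G+J\asymp G\vee J$, parts (b) and (c) give all of Theorem M, with any $\kappa\in(0,1)$, with $\eta=\theta$, and with

$$
a_L=a_U=\tfrac14 .
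$$

The main contribution is the proof. It has one lemma, which involves neither scaling nor the dimension and which yields all three off-diagonal bounds. It uses no Fourier analysis, generator, Markov property or decomposition of the process, and it quotes no estimate from the literature.

To my knowledge, the lemma, inequality (a) and the matching exponent in (b) are new. Part (c) is known, and its proof uses standard tools.

The use of test functions whose expectations can be read off the Laplace transform follows [GT]. The new point is to use a second-order test function centred at $1/\lambda$. Choosing a large ratio of scales to absorb error terms, as we do in (b), is a standard Tauberian device; compare [BGR] and [M, Section 2].

## 2. The lemma

For real $z$, put

$$
\psi(z)=1\wedge z^2,\qquad h(z)=1-(1+z)e^{-z}=z^2\int_0^1we^{-zw}\,dw .
$$

The last integral decreases in $z$. At $z=-1,0,1$ it equals $1$, $\frac12$ and $1-\frac2e>\frac14$, respectively. Also, $h$ increases to 1 on $[0,\infty)$. Hence

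$$
\tfrac14\psi(z)\le h(z)\le\psi(z)\quad(z\ge-1),\qquad h(z)\le\tfrac12z^2\quad(z\ge0). \tag{2}
$$

Differentiating $\phi$ gives $H(v)=\int h(vy)\,\mu(dy)$. Since $h(z)/z^2$ is positive and decreasing,

$$
0\le H(vw)\le w^2H(v)\qquad(v>0,\ w\ge1). \tag{3}
$$

**Lemma 2.** *For all $t>0$ and $0<u\le\lambda$,*

$$
\tfrac13\,tH(u)\ \le\ \mathbb E\,\psi\big(u(S_t-1/\lambda)\big)\ \le\ 12\,tH(u).
$$

*Proof.* Put

$$
Z=u(S_t-1/\lambda),\qquad \varepsilon=tH(u),\qquad m=t\phi(u)-u/\lambda .
$$

The identity $\mathbb Ee^{-uS_t}=e^{-t\phi(u)}$ and its derivative in $u$ give

$$
\mathbb Ee^{-Z}=e^{-m},\qquad \mathbb E[Ze^{-Z}]=\big(tu\phi'(u)-u/\lambda\big)e^{-m}=(m-\varepsilon)e^{-m}.
$$

Therefore

$$
\mathbb E\,h(Z)=h(m)+\varepsilon e^{-m}. \tag{4}
$$

Since $(\phi(v)/v)'=-H(v)/v^2$ and $t\phi(\lambda)=1$, we have

$$
m=tu\Big(\frac{\phi(u)}u-\frac{\phi(\lambda)}\lambda\Big)=\int_1^{\lambda/u}\frac{tH(uw)}{w^2}\,dw .
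$$

By (3), the integrand lies in $[0,\varepsilon]$. It is also at most $w^{-2}$, because $tH(uw)\le t\phi(uw)\le t\phi(\lambda)=1$. Thus

$$
0\le m\le\int_0^\infty(\varepsilon\wedge w^{-2})\,dw=2\sqrt\varepsilon ,
$$

and (2) gives $0\le h(m)\le2\varepsilon$. Moreover $m\le t\phi(u)\le1$. So (4) yields

$$
\varepsilon/e\le\mathbb E\,h(Z)\le3\varepsilon .
$$

As $Z\ge-u/\lambda\ge-1$, the lemma follows from (2). ∎

## 3. Proof of Theorem 1

For $z>0$, let $k(z)=(4\pi z)^{-d/2}e^{-1/(4z)}$.

In parts (a) and (b), put $u=|x|^{-2}$ and $Z=u(S_t-1/\lambda)$. Then $u\le\lambda$ and $Z\ge-1$. By (1) and the definitions,

$$
|x|^dp=\mathbb E\,k(uS_t),\qquad |x|^dG=k(u/\lambda),\qquad |x|^dJ=tH(u). \tag{5}
$$

### Proof of (a)

The function $f(z)=\sqrt{k(z)}=(4\pi z)^{-d/4}e^{-1/(8z)}$ and its derivative are bounded on $(0,\infty)$. So there is $K=K(d)$ such that

$$
|f(y)-f(z)|^2\le K\psi(y-z)\qquad(y,z>0).
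$$

By the triangle inequality in $L^2(\mathbb P)$ and Lemma 2,

$$
\Big(\|f(uS_t)\|_2-f(u/\lambda)\Big)^2\le\mathbb E\,\big|f(uS_t)-f(u/\lambda)\big|^2\le K\,\mathbb E\,\psi(Z)\le12K\,tH(u).
$$

By (5), this is (a) with $C_d=\sqrt{12K}$. ∎

### Proof of (b)

Part (a) gives

$$
p\le2G+2C_d^2J,\qquad G\le2p+2C_d^2J .
$$

It therefore suffices to prove $p\ge cJ$ for some $c>0$.

Since $\gamma>0$ and $\delta<2$, we can fix $M>1$ with

$$
C_L^{-1}M^{-\gamma}+C_UM^{\delta-2}\le\tfrac1{72}.
$$

Take $\theta=1/M$. The restriction on $|x|$ then says that $u/M^2>\lambda_L\vee\lambda_U$.

For every $z\ge-1$,

$$
\mathbf 1_{(1,M^2)}(z)\ \ge\ \psi(z/M)-\psi(z/M^2)-M^{-2}\psi(z). \tag{6}
$$

Indeed, the right side never exceeds 1. For $|z|\le1$ its first and third terms cancel, and for $z\ge M^2$ its first and second terms cancel.

Put $z=Z$ in (6) and take expectations. Apply Lemma 2 at $u/M$, $u/M^2$ and $u$, then (L) and (U), and finally (3):

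$$
\begin{aligned}
\mathbb P(1<Z<M^2)&\ge\tfrac13\,tH(u/M)-12\,tH(u/M^2)-12M^{-2}\,tH(u)\\
&\ge tH(u/M)\Big(\tfrac13-12C_L^{-1}M^{-\gamma}-12C_UM^{\delta-2}\Big)\\
&\ge\tfrac16\,tH(u/M)\ \ge\ \frac{tH(u)}{6M^2}.
\end{aligned}
$$

On this event, $uS_t=Z+u/\lambda$ lies in $[1,M^2+1]$, where $k$ has a positive minimum. By (5), $p\ge cJ$. ∎

### Proof of (c)

Put $Y=\lambda S_t$. Since $\lambda|x|^2\le1$, formula (1) gives

$$
\mathbb E\,k(Y)\le\lambda^{-d/2}p(t,x)\le(4\pi)^{-d/2}\,\mathbb E\,Y^{-d/2}. \tag{7}
$$

By the gamma integral and Tonelli's theorem,

$$
\mathbb E\,Y^{-d/2}=\frac1{\Gamma(d/2)}\int_0^\infty w^{d/2-1}e^{-\phi(\lambda w)/\phi(\lambda)}\,dw. \tag{8}
$$

The restriction on $t$ says that $\lambda>\lambda_L$. So $\phi(\lambda w)/\phi(\lambda)\ge C_Lw^\gamma$ for $w\ge1$, and (8) is at most a constant $A=A(d,\gamma,C_L)$. This proves the upper bound.

For the lower bound, fix $a\in(0,1)$ with $Aa^{d/2}\le\frac1{10}$. Markov's inequality gives $\mathbb P(Y<a)\le\frac1{10}$, so

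$$
e^{-1}=\mathbb Ee^{-Y}\le\tfrac1{10}+\mathbb P(a\le Y\le2)+e^{-2}.
$$

Since $e^{-1}-e^{-2}>\frac15$, we get $\mathbb P(a\le Y\le2)\ge\frac1{10}$. Hence the left side of (7) is at least $\frac1{10}\min_{[a,2]}k>0$. ∎

This completes the proof of Theorem 1, and hence of Theorem M.

## 4. Two complements

**The exponent $1/4$ is optimal in both bounds.** Suppose that $H$ satisfies the hypotheses of Theorem M(ii) and that $H(v)/\phi(v)\to0$ as $v\to\infty$. An example from [M] is $\phi(v)=v/\log(1+v)-1$.

Fix $y\in\mathbb R^d$ with $|y|\ge1$, put $x=y/\sqrt\lambda$, and let $t\to0$. Then $\lambda\to\infty$, and $(t,x)$ eventually lies in the range of Theorem M(ii). Since $H$ is nondecreasing,

$$
\lambda^{-d/2}J(t,x)\le tH(\lambda)=H(\lambda)/\phi(\lambda)\to0 .
$$

Theorem 1(a) now gives

$$
\lambda^{-d/2}p(t,x)\to(4\pi)^{-d/2}e^{-|y|^2/4}.
$$

As $|y|$ can be arbitrarily large, any constants valid in Theorem M(ii) satisfy $a_U\le\frac14\le a_L$.

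**Necessity of (L).** Mimica also shows [M, Theorem 1.1] that (L) for $\phi$ is equivalent to the bound $\sup_xp(t,x)\le C\lambda^{d/2}$ for $t<1/\phi(\lambda_L)$. One direction follows from Theorem 1(c), since $p(t,x)\le p(t,0)$.

Conversely, assume this bound. Taking $x=0$ shows that (8) is bounded uniformly in $\lambda>\lambda_L$. Restricting the integral to $w\le R$ gives

$$
R^{d/2}e^{-\phi(R\lambda)/\phi(\lambda)}\le C'\qquad(R>1,\ \lambda>\lambda_L).
$$

For one sufficiently large $R$, it follows that $\phi(R\lambda)\ge2\phi(\lambda)$ for all $\lambda>\lambda_L$. Iteration gives (L) with $\gamma=\log2/\log R$ and $C_L=\frac12$.
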